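\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Hs}{\dot H^s(\mathbb R^n)}
\newcommand{\Ea}{\mathcal E_{\operatorname{aff}}}
\newcommand{\Da}{D_{\operatorname{aff}}}
\newcommand{\da}{\delta_{\operatorname{aff}}}
\newcommand{\df}{\delta_{\operatorname{frac}}}
\newcommand{\one}{\mathbf 1}

\title[Affine fractional Sobolev stability by comparison]{Stability for the Affine Fractional Sobolev Inequality by Comparison of Deficits}
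\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp stability theorem of Fan--Li--Zhang for the
affine fractional $L^2$-Sobolev inequality, for all $0<s<1$ and $n>2s$. We show
that, after a volume-preserving linear change of variables, the affine deficit is
comparable to the classical one. The theorem then follows from the classical
stability estimate of Chen--Frank--Weth. The comparison is obtained by rearranging
heat kernels, and it needs neither spectral analysis nor concentration compactness.

\vskip0.2in
\noindent{\it {\bf Key words:} Affine fractional Sobolev inequality, quantitative
stability, rearrangement, heat kernel.}
\end{abstract}

\maketitle

\section{Introduction}

The best constant and the extremals of the Sobolev inequality were found by
Aubin~\cite{Aubin76} and Talenti~\cite{Talenti76}, and for fractional orders by
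Lieb~\cite{Lieb83}. Throughout, $0<s<1$, $n>2s$ and $q=\frac{2n}{n-2s}$. Functions
are real-valued, the Fourier transform is unitary, and $\Hs$ is the completion of
$C_c^\infty(\R^n)$ for the norm
\[
[u]^2:=\int_{\R^n}|\zeta|^{2s}|\widehat u(\zeta)|^2\,d\zeta .
\]
With $S_{n,s}$ the best constant, the inequality and its dual form read
\begin{equation}\label{eq:sobolev}
S_{n,s}\|u\|_q^2\le[u]^2,
\qquad
S_{n,s}\int_{\R^n}|\zeta|^{-2s}|\widehat f(\zeta)|^2\,d\zeta\le\|f\|_{q'}^2,
\end{equation}
for $u\in\Hs$ and $f\in L^{q'}(\R^n)$, where $q'=\frac q{q-1}$. The extremals of the
first inequality form the set $\mathcal M$ of all multiples of translates and
dilates of
\[
U(x)=(1+|x|^2)^{-\frac{n-2s}2}.
\]

Br\'ezis--Lieb~\cite{BL85} asked whether the Sobolev deficit controls the distance
to the extremals, and Bianchi--Egnell~\cite{BE91} showed that it does for $s=1$. For
the fractional deficit $\df(u):=[u]^2-S_{n,s}\|u\|_q^2$,
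Chen--Frank--Weth~\cite[Theorem~1]{CFW13} proved that there is $\alpha_{n,s}>0$ with
\begin{equation}\label{eq:CFW}
\alpha_{n,s}\,d(u,\mathcal M)^2\le\df(u)\le d(u,\mathcal M)^2,
\qquad d(u,\mathcal M):=\inf_{V\in\mathcal M}[u-V],
\end{equation}
for all $u\in\Hs$. Explicit lower bounds for $\alpha_{n,s}$ are due to
Chen--Lu--Tang~\cite{CLT24}.

Affine Sobolev inequalities originate with Zhang~\cite{Zhang99} and
Lutwak--Yang--Zhang~\cite{LYZ02}, and the fractional ones with
Haddad--Ludwig~\cite{HL24}. Write $\langle\,\cdot\,\rangle$ for the mean over
$\xi\in\Sph$, and put
\[
A_z(u):=\int_{\R^n}|z\cdot\zeta|^{2s}|\widehat u(\zeta)|^2\,d\zeta\quad(z\in\R^n),
\qquad m_{n,s}:=\langle|\xi_1|^{2s}\rangle .
\]
The affine energy and the affine deficit are
\[
\Ea(u)^2:=m_{n,s}^{-1}\big\langle A_\xi(u)^{-\frac n{2s}}\big\rangle^{-\frac{2s}n},
\qquad
\da(u):=\Ea(u)^2-S_{n,s}\|u\|_q^2,
\]
with $\Ea(0)=0$. Since $\langle A_\xi(u)\rangle=m_{n,s}[u]^2$, Jensen's inequality gives
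\begin{equation}\label{eq:jensen}
\da(u)\le\df(u),\qquad\text{with equality if $u$ is radial.}
\end{equation}
The inequality of Haddad--Ludwig states that $\da(u)\ge0$. Its extremals form the
cone $\mathcal M_{\rm cone}$ of affine images of the elements of $\mathcal M$.
Following \cite{FLZ}, we set $(T_{L,x_0}u)(x):=(\det L)^{1/q}u(Lx+x_0)$ and
\[
\Da(u,\mathcal M_{\rm cone}):=
\inf\big\{[T_{L,x_0}u-aU]:\ a\in\R,\ L\in GL^+(n),\ x_0\in\R^n\big\}.
\]

Our purpose is to give a simpler proof of the following result of
Fan--Li--Zhang~\cite[Theorem~1.1]{FLZ}. (Their normalization of the Fourier
transform multiplies every term of \eqref{eq:main} by $(2\pi)^n$.)

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $n>2s$. There is $c_{n,s}>0$ such that all $u\in\Hs$ satisfy
\begin{equation}\label{eq:main}
c_{n,s}\Da(u,\mathcal M_{\rm cone})^2
\le\Ea(u)^2-S_{n,s}\|u\|_q^2
\le\Da(u,\mathcal M_{\rm cone})^2 .
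\end{equation}
The exponent $2$ cannot be improved.
\end{theorem}

The proof in \cite{FLZ} carries out the Bianchi--Egnell scheme for the affine
functional. The Hessian at $U$ is analyzed in each angular sector by the
Funk--Hecke formula, its kernel is identified, and the resulting local estimate is
made global through a profile decomposition and the classification of affine
extremals. The same scheme underlies the later work on the affine $p$-Sobolev
inequality by Fan--Li--Zhang~\cite{FLZp} and Frank--Li--Yang~\cite{FLY}, and on an
affine Hardy--Littlewood--Sobolev inequality by Wei--Wu~\cite{WW}.

For $s=1$ none of this is needed, because the affine energy is then the minimum of
the classical one over an $SL(n)$-orbit; see \cite[Section~1.1]{FLY}. That identity
is not available for $s<1$. We show that, up to a constant, it survives at the
level of deficits.

\begin{theorem}\label{thm:comparison}
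Let $0<s<1$ and $n>2s$. There is $C_{n,s}<\infty$ such that all $u\in\Hs$ satisfy
\[
\da(u)\le\inf_{L\in SL(n)}\df(u\circ L)\le C_{n,s}\,\da(u).
\]
\end{theorem}

Together with \eqref{eq:CFW}, this gives Theorem~\ref{thm:main} with
$c_{n,s}=\alpha_{n,s}/C_{n,s}$.

The argument has two parts. First, as in \cite{HL24}, $\Ea(u)^2$ is an anisotropic
quadratic energy determined by a star body $K$. We put $K$ in a good position and
let $\eta$ be the mean square deviation of its radial function from $1$. Then
$[u]^2-\Ea(u)^2$ is at most $C\eta\,\Ea(u)^2$.

Second, we prove that the Sobolev constant of the anisotropic energy exceeds
$S_{n,s}$ by at least $c\eta$. Hence $\da(u)\ge c\eta\,\Ea(u)^2$, which pays for the
difference of the two energies. The source of the gain is the classical fact that
$K$ has a larger moment of inertia than the ball of the same volume. This is visible
in the short jumps of the associated stable process, and rearrangement transfers it
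from the heat kernel to the Sobolev constant.

Apart from \eqref{eq:sobolev} and \eqref{eq:CFW}, the only result we quote is the
Brascamp--Lieb--Luttinger inequality \eqref{eq:BLL}. In particular, the
Haddad--Ludwig inequality and its equality cases are not used. Two of our tools are
borrowed. The minimal position in Lemma~\ref{lem:position} is a standard device
going back to Lewis~\cite{Lewis78} (see also \cite{LYZ05}), and it replaces the use
of John's theorem in \cite{FLZ}. The proof of Lemma~\ref{lem:majorization} is the
compound Poisson argument of Ba\~nuelos--M\'endez-Hern\'andez~\cite{BMH10}. We do not
treat the further results of \cite{FLZ} on the local spectral gap and on the optimal
value of $c_{n,s}$.

Section~\ref{sec:structure} introduces the anisotropic energies, normalizes $K$, and
states the improved Sobolev inequality. Theorems~\ref{thm:main}
and~\ref{thm:comparison} are deduced in Section~\ref{sec:proof}, and
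Section~\ref{sec:heat} proves the improved inequality. We write $B$ for the closed
unit ball, and $c,C$ for positive constants that depend only on $n$ and $s$.

\section{Anisotropic structure of the affine energy}\label{sec:structure}

\subsection{The body associated with a function}

By a \emph{body} we mean a set $K=\{r\xi:\xi\in\Sph,\ 0\le r\le\rho_K(\xi)\}$ whose
radial function $\rho_K$ is positive, even and continuous. Its symbol and its energy
are
\begin{equation}\label{eq:symbol}
\psi_K(\zeta):=\frac{\int_K|z\cdot\zeta|^{2s}\,dz}{\int_B|z_1|^{2s}\,dz},
\qquad
[u]_K^2:=\int_{\R^n}\psi_K|\widehat u|^2\,d\zeta
=m_{n,s}^{-1}\big\langle\rho_K(\xi)^{n+2s}A_\xi(u)\big\rangle .
\end{equation}
The last equality follows by using polar coordinates in $z$. Note that
$\psi_B(\zeta)=|\zeta|^{2s}$.

Let $0\ne u\in\Hs$. The function $z\mapsto A_z(u)$ is continuous, even,
$2s$-homogeneous and positive for $z\ne0$. Hence
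\[
K_u:=\{z\in\R^n:A_z(u)\le m_{n,s}\Ea(u)^2\}
\]
is a body; it is a dilate of the fractional polar projection body of \cite{HL24}.
Its radial function $\rho$ satisfies $A_\xi(u)=m_{n,s}\Ea(u)^2\rho(\xi)^{-2s}$. The
definition of $\Ea$ thus says that $\langle\rho^n\rangle=1$, that is, $|K_u|=|B|$.
It follows that
\begin{equation}\label{eq:two-energies}
[u]_{K_u}^2=\Ea(u)^2,
\qquad
[u]^2=\Ea(u)^2\,\langle\rho^{-2s}\rangle .
\end{equation}
For $L\in SL(n)$, a change of variables gives $A_z(u\circ L)=A_{Lz}(u)$. Since
$|B|\,\langle A_\xi(u)^{-n/2s}\rangle$ is the volume of $\{z:A_z(u)\le1\}$, we obtain
\begin{equation}\label{eq:invariance}
\Ea(u\circ L)=\Ea(u),\qquad \da(u\circ L)=\da(u),\qquad K_{u\circ L}=L^{-1}K_u .
\end{equation}

\subsection{Affine normalization}

Put $\lambda:=n^{1/(2s)}$ and $\Lambda:=\lambda^{n+3}$.

\begin{definition}
A body $K$ is \emph{normalized} if $|K|=|B|$, if $\Lambda^{-1}\le\rho_K\le\Lambda$,
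and if the matrix $\int_Kz\otimes z\,dz$ is a multiple of the identity. We then write
\[
\eta(K):=\big\langle(\rho_K-1)^2\big\rangle .
\]
\end{definition}

\begin{lemma}\label{lem:position}
For every $0\ne u\in\Hs$ there is $L\in SL(n)$ such that $K_{u\circ L}$ is normalized.
\end{lemma}

\begin{proof}
For every unit vector $\xi$ we have
\[
[u\circ L]^2=\int_{\R^n}|L^T\zeta|^{2s}|\widehat u|^2\,d\zeta\ge A_{L\xi}(u),
\]
so that $[u\circ L]^2\ge\|L\|^{2s}\min_{\xi\in\Sph}A_\xi(u)$. Therefore
$L\mapsto[u\circ L]^2$ attains its minimum on $SL(n)$. After composing $u$ with a
minimizer, we may assume that the minimum is at the identity. Fix $\xi\in\Sph$ and
differentiate at $t=0$ along $L=e^{tH}$, where $H=\xi\otimes\xi-\frac1nI$. This gives
\[
\int_{\R^n}|\xi\cdot\zeta|^2|\zeta|^{2s-2}|\widehat u|^2\,d\zeta=\frac1n[u]^2 .
\]
Since $|\xi\cdot\zeta|^2|\zeta|^{2s-2}\le|\xi\cdot\zeta|^{2s}\le|\zeta|^{2s}$, all the
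numbers $A_\xi(u)$ lie between $\frac1n[u]^2$ and $[u]^2$, and so does their power
mean $m_{n,s}\Ea(u)^2$. Thus $\lambda^{-1}B\subset K_u\subset\lambda B$.

It follows that any two eigenvalues of $M:=\int_{K_u}z\otimes z\,dz$ have ratio at
most $\lambda^{2(n+2)}$. The matrix $L:=(\det M)^{-1/(2n)}M^{1/2}\in SL(n)$ therefore
satisfies $\|L^{\pm1}\|\le\lambda^{n+2}$. The body $K_{u\circ L}=L^{-1}K_u$ lies
between $\Lambda^{-1}B$ and $\Lambda B$, and its matrix of second moments is
$L^{-1}ML^{-1}=(\det M)^{1/n}I$.
\end{proof}

The main estimate of the paper is the following. Its proof is given in
Section~\ref{sec:heat}.

\begin{proposition}\label{prop:gain}
For every normalized body $K$ and every $u\in\Hs$,
\[
S_{n,s}\|u\|_q^2\le\big(1-c\,\eta(K)\big)\,[u]_K^2 .
\]
\end{proposition}

\section{Proof of the comparison and stability theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

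The first inequality follows from \eqref{eq:jensen} and \eqref{eq:invariance}. For
the second, let $u\neq0$. By Lemma~\ref{lem:position} and \eqref{eq:invariance}, it
is enough to show that $\df(u)\le C\da(u)$ when $K=K_u$ is normalized.

The function $r\mapsto r^{-2s}-1+\frac{2s}n(r^n-1)$ vanishes at $r=1$ together with
its derivative, so it is at most $C(r-1)^2$ on $[\Lambda^{-1},\Lambda]$. Since
$\langle\rho_K^n\rangle=1$, the second identity in \eqref{eq:two-energies} yields
\[
[u]^2-\Ea(u)^2=\Ea(u)^2\big\langle\rho_K^{-2s}-1\big\rangle\le C\eta(K)\,\Ea(u)^2 .
\]
The first identity in \eqref{eq:two-energies} and Proposition~\ref{prop:gain} yield
\[
c\,\eta(K)\,\Ea(u)^2\le\da(u).
\]
Hence $\df(u)=\da(u)+[u]^2-\Ea(u)^2\le C\da(u)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Each $T_{L,x_0}$ is the composition of a map $u\mapsto u\circ L'$, $L'\in SL(n)$, with
a map $v\mapsto b^{n/q}v(b\,\cdot+y)$, $b>0$, $y\in\R^n$, and all such compositions
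occur. The maps of the second kind form a group of isometries of $\Hs$, and the orbit
of the line $\R U$ under this group is $\mathcal M$. Therefore
\[
\Da(u,\mathcal M_{\rm cone})=\inf_{L\in SL(n)}d(u\circ L,\mathcal M).
\]
Applying \eqref{eq:CFW} to $u\circ L$ and taking the infimum over $L$, we get
\[
\alpha_{n,s}\Da(u,\mathcal M_{\rm cone})^2
\le\inf_{L\in SL(n)}\df(u\circ L)
\le\Da(u,\mathcal M_{\rm cone})^2 .
\]
Theorem~\ref{thm:comparison} now gives \eqref{eq:main}.

For the exponent, let $0\ne\varphi\in C_c^\infty(\R^n)$ be radial and put
$u_t=U+t\varphi$, $t>0$. The elements of $\mathcal M$ are real analytic, so
$u_t\notin\mathcal M$. By \eqref{eq:jensen} and \eqref{eq:main},
\[
0<\df(u_t)=\da(u_t)\le\Da(u_t,\mathcal M_{\rm cone})^2\le t^2[\varphi]^2 .
\]
Thus $u_t\to U$ in $\Hs$ as $t\to0$, while $\Da(u_t,\mathcal M_{\rm cone})$ is positive
and tends to $0$. By \eqref{eq:main}, the quotient
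$\da(u_t)/\Da(u_t,\mathcal M_{\rm cone})^\gamma$ tends to $0$ if $\gamma<2$ and to
$\infty$ if $\gamma>2$. So, even near $U$, the lower bound fails for every smaller
exponent and the upper bound fails for every larger one. \qed

\section{Rearrangement of heat kernels}\label{sec:heat}

It remains to prove Proposition~\ref{prop:gain}. If $n=1$, then $K=B$ and the claim
is \eqref{eq:sobolev}. So let $n\ge2$, fix a normalized body $K$, and write
$\eta=\eta(K)$.

Let $f^\star$ denote the symmetric decreasing rearrangement of $f$. We use the
following case of the Brascamp--Lieb--Luttinger inequality \cite{BLL74}. If $j\ge0$,
and $f,g,h_1,\dots,h_j$ are nonnegative functions on $\R^n$ whose superlevel sets
have finite measure, then
\begin{equation}\label{eq:BLL}
\int f\,(h_1*\dots*h_j*g)\,dx
\le\int f^\star\,(h_1^\star*\dots*h_j^\star*g^\star)\,dx .
\end{equation}
For $j=1$ this is Riesz's rearrangement inequality.

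\subsection{Interpolation between the body and the ball}

The integral $\int_0^\infty(1-\cos tx)\,t^{-1-2s}\,dt$ is a positive multiple of
$|x|^{2s}$. Hence there is $\kappa=\kappa(n,s)>0$ for which the symbols
\[
\psi_\tau(\zeta):=\kappa\int_0^\infty\!\!\int_{K_{\tau,t}}
\big(1-\cos(tz\cdot\zeta)\big)\,dz\,\frac{dt}{t^{1+2s}},
\qquad
K_{\tau,t}:=\begin{cases}B,&t<\tau,\\ K,&t\ge\tau,\end{cases}
\]
defined for $0\le\tau\le\infty$, satisfy $\psi_0=\psi_K$ and
$\psi_\infty(\zeta)=|\zeta|^{2s}$. Since
$\Lambda^{-1}B\subset K_{\tau,t}\subset\Lambda B$, we have
\begin{equation}\label{eq:elliptic}
c|\zeta|^{2s}\le\psi_\tau(\zeta)\le C|\zeta|^{2s}.
\end{equation}
The corresponding heat kernels at time one are
\[
P_\tau(y):=(2\pi)^{-n}\int_{\R^n}e^{iy\cdot\zeta}e^{-\psi_\tau(\zeta)}\,d\zeta .
\]
They are real, continuous and square integrable, and they tend to $0$ at infinity.
Convolution with $P_\tau$ is the Fourier multiplier $e^{-\psi_\tau}$.

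\begin{lemma}\label{lem:majorization}
For $0\le\tau\le\infty$ we have $P_\tau\ge0$, and
\[
\int fP_\tau\,dy\le\int f^\star P_\infty\,dy
\qquad\text{for all }0\le f\in L^2(\R^n).
\]
In particular, $\|P_\tau\|_2\le\|P_\infty\|_2$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, put
\[
\nu_\tau(y):=\kappa\int_\varepsilon^\infty\one_{tK_{\tau,t}}(y)\,\frac{dt}{t^{1+n+2s}} .
\]
This is an even nonnegative function. Its integral $\mu$ is finite, and it does not
depend on $\tau$ because $|K|=|B|$. The operator
\[
G_\tau g:=e^{-\mu}\sum_{j\ge0}\frac1{j!}\,\nu_\tau^{*j}*g
\]
is the Fourier multiplier $\exp\big(-\int\nu_\tau(y)(1-\cos(y\cdot\zeta))\,dy\big)$,
which decreases to $e^{-\psi_\tau}$ as $\varepsilon\downarrow0$. Hence
$G_\tau g\to P_\tau*g$ in $L^2$ for every $g\in L^2$.

Let $f,g\ge0$ be in $L^2$. Apply \eqref{eq:BLL} with $h_i=\one_{t_iK_{\tau,t_i}}$, so
that $h_i^\star=\one_{t_iB}$. Integrating in $t_1,\dots,t_j$ and summing over $j$, we
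get $0\le\int fG_\tau g\le\int f^\star G_\infty g^\star$. In the limit
$\varepsilon\to0$,
\[
0\le\int f\,(P_\tau*g)\,dy\le\int f^\star\,(P_\infty*g^\star)\,dy .
\]
Take $g=g^\star=|rB|^{-1}\one_{rB}$ and let $r\to0$ to obtain the first two claims.
The last one follows by choosing $f=P_\tau$ and using the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The gain from short jumps}

\begin{lemma}\label{lem:gap}
We have $\|P_\infty\|_2^2-\|P_0\|_2^2\ge c\,\eta$.
\end{lemma}

\begin{proof}
Put $\chi:=\one_K-\one_B$, so that $\int\chi=0$. Since $\chi(z)(|z|^2-1)\ge0$,
\[
\beta:=\int\chi(z)|z|^2\,dz=\int|\chi(z)|\,\big||z|^2-1\big|\,dz
=|\Sph|\,\Big\langle\int_1^{\rho_K}(r^2-1)r^{n-1}\,dr\Big\rangle\ge c\,\eta .
\]
Moreover $\|\chi\|_1=|B|\,\langle|\rho_K^n-1|\rangle\le C\eta^{1/2}$, whence
$\|\chi\|_1^2\le C\beta$.

Let $0<\tau<\infty$. By Lemma~\ref{lem:majorization}, Plancherel's theorem and the
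convexity of the exponential,
\begin{equation}\label{eq:convexity}
\begin{aligned}
(2\pi)^n\big(\|P_\infty\|_2^2-\|P_0\|_2^2\big)
&\ge\int\big(e^{-2\psi_\tau}-e^{-2\psi_0}\big)\,d\zeta\\
&\ge2\int e^{-2\psi_0}(\psi_0-\psi_\tau)\,d\zeta
=2\kappa\int_0^\tau J(t)\,\frac{dt}{t^{1+2s}},
\end{aligned}
\end{equation}
where
\[
J(t):=\iint\chi(z)\,e^{-2\psi_0(\zeta)}\big(1-\cos(tz\cdot\zeta)\big)\,d\zeta\,dz .
\]
Write $1-\cos x=\frac12x^2-\phi(x)$, where $|\phi(x)|\le x^4$ and
$|\phi'(x)|\le|x|^3$, and set
\[
R_i(y):=\int e^{-2\psi_i(\zeta)}\phi(y\cdot\zeta)\,d\zeta,\qquad i\in\{0,\infty\}.
\]
Because $K$ is normalized, $\int\chi(z)(z\cdot\zeta)^2\,dz=\beta|\zeta|^2/n$. Thus
\begin{equation}\label{eq:J}
J(t)=\frac{\beta t^2}{2n}\int e^{-2\psi_0}|\zeta|^2\,d\zeta-\int\chi(z)R_0(tz)\,dz .
\end{equation}

We claim that the last term is $O(\beta t^4)$. By \eqref{eq:symbol},
$|\psi_0-\psi_\infty|\le C\|\chi\|_1|\zeta|^{2s}$. With \eqref{eq:elliptic} this gives
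\[
\big|e^{-2\psi_0}-e^{-2\psi_\infty}\big|\le C\|\chi\|_1|\zeta|^{2s}e^{-c|\zeta|^{2s}},
\qquad\text{hence}\qquad
|R_0(y)-R_\infty(y)|\le C\|\chi\|_1|y|^4 .
\]
The function $R_\infty$ is radial and $|\nabla R_\infty(y)|\le C|y|^3$. So, for
$|z|\le\Lambda$,
\[
|R_0(tz)-R_\infty(te_1)|\le Ct^4\big(\|\chi\|_1+\big||z|^2-1\big|\big).
\]
Since $\int\chi=0$, we may subtract the constant $R_\infty(te_1)$ under the integral,
and we find
\[
\Big|\int\chi(z)R_0(tz)\,dz\Big|\le Ct^4\big(\|\chi\|_1^2+\beta\big)\le C\beta t^4,
\]
as claimed.

By \eqref{eq:J} and \eqref{eq:elliptic}, it follows that
$J(t)\ge(c_1t^2-C_1t^4)\beta$, where $c_1,C_1>0$ depend only on $n$ and $s$. Choose
$\tau=(c_1/2C_1)^{1/2}$. Then $J(t)\ge\frac12c_1\beta t^2$ for $t\le\tau$, and
\eqref{eq:convexity} proves the lemma.
\end{proof}

\begin{remark}
The number $\|P_0\|_2^2$ is a fixed multiple of the volume of $\{\psi_K\le1\}$, the
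polar $L_{2s}$ centroid body of $K$. So Lemma~\ref{lem:gap} is a quantitative form,
for normalized bodies, of the inequality of Lutwak--Zhang~\cite{LZ97} ($2s\ge1$) and
Adamczak--Paouris--Pivovarov--Simanjuntak~\cite{APPS} ($2s<1$).
\end{remark}

\subsection{Conclusion: proof of Proposition~\ref{prop:gain}}

For $P\ge0$, put
\[
N(P):=\int_{\R^n}|y|^{-2s}P(y)\,dy .
\]

\emph{Step 1. We show that $\theta:=N(P_0^\star)/N(P_\infty)\le1-c\,\eta$.}
The derivatives of $\zeta_je^{-|\zeta|^{2s}}$ of order $k$ decay rapidly at infinity
and are $O(1+|\zeta|^{1+2s-k})$ at the origin. We may therefore integrate by parts
$n+1$ times in the Fourier integral for $\partial_jP_\infty$, which gives
\[
|\nabla P_\infty(y)|\le C(1+|y|)^{-n-1}\le C|y|^{-2s-1}.
\]
In particular $P_\infty(y)\le C(1+|y|)^{-n}$, so $N(P_\infty)$ is a finite positive
constant depending only on $n$ and $s$. Also, for a small $b=b(n,s)>0$, the radial
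function
\[
W(y):=|y|^{-2s}-bP_\infty(y)
\]
is nonincreasing in $|y|$ and tends to $0$ at infinity. It is thus a positive
superposition of indicator functions of centered balls. For each such ball,
Lemma~\ref{lem:majorization} gives
\[
\int_{rB}P_0^\star\,dy=\sup_{|E|=|rB|}\int_EP_0\,dy\le\int_{rB}P_\infty\,dy .
\]
Hence $\int WP_0^\star\le\int WP_\infty$. Using $x(x-x')\ge\frac12(x^2-x'^2)$, then
$\|P_0^\star\|_2=\|P_0\|_2$ and Lemma~\ref{lem:gap}, we obtain
\[
N(P_\infty)-N(P_0^\star)\ge b\int P_\infty\,(P_\infty-P_0^\star)\,dy
\ge\frac b2\big(\|P_\infty\|_2^2-\|P_0\|_2^2\big)\ge c\,\eta .
\]

\emph{Step 2. We show that $S_{n,s}\|u\|_q^2\le\theta\,[u]_K^2$.}
Write $P^{(t)}(y):=t^{-\frac n{2s}}P(t^{-\frac1{2s}}y)$. The symbols $\psi_0$ and
$\psi_\infty$ are $2s$-homogeneous, so convolution with $P_i^{(t)}$ is the multiplier
$e^{-t\psi_i}$ for $i\in\{0,\infty\}$. If $P\ge0$ is radial, the substitution
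$r=t^{-\frac1{2s}}|y|$ gives
\[
\int_0^\infty P^{(t)}(y)\,dt=\frac{2s}{|\Sph|}\,N(P)\,|y|^{2s-n}.
\]
Consequently $\int_0^\infty(P_0^\star)^{(t)}\,dt=\theta\int_0^\infty P_\infty^{(t)}\,dt$.

Let $f\in C_c^\infty(\R^n)$ and $h:=|f|^\star$. By $P_0\ge0$, Riesz's inequality, the
last identity and the second inequality in \eqref{eq:sobolev},
\begin{align*}
\int\frac{|\widehat f|^2}{\psi_K}\,d\zeta
&=\int_0^\infty\!\!\int f\,\big(P_0^{(t)}*f\big)\,dx\,dt
\le\int_0^\infty\!\!\int h\,\big((P_0^\star)^{(t)}*h\big)\,dx\,dt\\
&=\theta\int_0^\infty\!\!\int h\,\big(P_\infty^{(t)}*h\big)\,dx\,dt
=\theta\int\frac{|\widehat h|^2}{|\zeta|^{2s}}\,d\zeta
\le\frac{\theta}{S_{n,s}}\,\|f\|_{q'}^2 .
\end{align*}
For $u\in\Hs$, the Cauchy--Schwarz inequality on the Fourier side now gives
\[
\Big(\int uf\,dx\Big)^2\le[u]_K^2\int\frac{|\widehat f|^2}{\psi_K}\,d\zeta
\le\frac{\theta}{S_{n,s}}\,[u]_K^2\,\|f\|_{q'}^2 .
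\]
Taking the supremum over $f$ with $\|f\|_{q'}=1$ completes Step~2. Together, the two
steps prove Proposition~\ref{prop:gain}. \qed

\end{document}
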